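\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cxx}{\mathbf{x}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short solution of the power conjugacy problem\\ in Higman-Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

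\begin{document}
\maketitle

\begin{abstract}
Barker, Duncan and Robertson showed that, for elements $\psi,\phi$ of a Higman-Thompson group $G_{n,r}$, one can compute all pairs $(a,b)$ such that $\psi^a$ is conjugate to $\phi^b$, with a conjugator for each pair. We give a short proof of this theorem from the definition of the groups, including the solution of the conjugacy problem on which it rests. An entry time function takes the place of the classification of orbits, and a lemma on uniqueness of roots reduces power conjugacy to an explicit finite list of conjugacy tests.
\end{abstract}

\section{Introduction}

Thompson's group $V$ was among the first finitely presented infinite simple groups to be discovered (see \cite{CFP}). Higman \cite{Hig} placed it in a family of finitely presented groups $G_{n,r}$, where $n\ge2$, $r\ge1$ and $V=G_{2,1}$, and described an algorithm for their conjugacy problem. Barker, Duncan and Robertson \cite{BDR} found that this algorithm overlooks certain orbits, which they call pond orbits, and repaired it.

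They went on to solve the \emph{power conjugacy problem}, which asks whether given elements $\psi$ and $\phi$ have conjugate powers $\psi^a\sim\phi^b$ with $a,b\neq0$. This problem appears in the work of Lipschutz and Miller \cite{LM}. The main theorem of \cite{BDR}, Theorem~6.14 there, also gives a computable finite description of all the solutions $(a,b)$ and of a conjugator for each. Our purpose is to give a short proof of that theorem, which is Theorem~\ref{thm:main} and Corollary~\ref{cor:format} below.

The conjugacy problem itself has several other solutions. Salazar-D\'iaz \cite{Sal} treats $V$ using the revealing pairs of Brin \cite{Brin}. Belk and Matucci \cite{BM} use closed strand diagrams, a confluent rewriting system and a cohomology class. Their method was extended by Aroca \cite{Aro}, and by Tarocchi \cite{Tar} to a class of groups containing every $G_{n,r}$. For the power conjugacy problem we know of no proof other than that of \cite{BDR}. We quote none of these results, and prove what we need about conjugacy directly.

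The paper is arranged as follows. In Section~\ref{sec:groups} we let $G_{n,r}$ act on a Cantor set and show that every orbit of an element meets one of finitely many cones, called traps. Section~\ref{sec:conj} solves the conjugacy problem, and Section~\ref{sec:power} the power conjugacy problem. The saving over \cite{BDR} comes from three steps.
\begin{itemize}
\item Lemma~\ref{lem:time} attaches an integer $\tau(u)$ to a word $u$, so that $u\psi^k=v$ forces $k=\tau(u)-\tau(v)$. This replaces quasi-normal forms, the search for ponds, and the component-sharing and orbit-sharing tests.
\item Lemma~\ref{lem:rate} shows that a single rational invariant determines the ratio $|a|:|b|$, unless both elements have finite order. This replaces the matching of sets of characteristics and the bounds derived from it.
\item Proposition~\ref{prop:gcd} shows that a common factor $t$ of $a$ and $b$ may be replaced by $\gcd(t,N)$, for one computable $N$, without changing the conjugator. It applies to arbitrary elements, so there are no separate periodic and regular infinite solutions to recombine.
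\end{itemize}
We aim for a short proof rather than a fast algorithm, and use exhaustive search freely.

Several ideas are borrowed. Lemma~\ref{lem:traps} condenses Higman's argument for semi-normal forms \cite[Lemmas 9.2 and 9.3]{Hig}. The plan of Section~\ref{sec:conj} is also his, as presented in \cite[Section 5]{BDR}: count cycles on the periodic part, and on the rest adjust a conjugator by powers of $\psi$, one component at a time. The dynamical picture of attractors, repellers and components is that of \cite{Brin,BS,Bleak}, and entry times are a standard device in dynamics. Slopes at periodic points are used in \cite{BMN} to keep Baumslag-Solitar groups out of $V$. The root lemma, Lemma~\ref{lem:roots}, adapts the principle that a root or conjugator of a piecewise linear map is determined by its germs at fixed points \cite{BrSq,KM}. The nearest earlier statement to Proposition~\ref{prop:gcd} is \cite[Lemma 6.3]{BDR}, which cancels from regular infinite elements an exponent coprime to their characteristic powers.

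\section{The Higman-Thompson groups \texorpdfstring{$G_{n,r}$}{G(n,r)}}\label{sec:groups}

Fix $n\ge2$ and $r\ge1$, and let $A=\{\alpha_1,\dots,\alpha_n\}$ and $\cxx=\{x_1,\dots,x_r\}$. A \emph{word} is an element of $\cxx A^*$. Capital Greek letters denote elements of $A^*$, possibly empty. The \emph{cone} of a word $u$ is the subset $[u]=\{u\omega\mid\omega\in A^\NN\}$ of the Cantor set $\CC=\cxx A^\NN$. A \emph{basis} of a clopen set $S\subseteq\CC$ is a finite set of words whose cones partition $S$. Maps act on the right.

\begin{definition}
A \emph{Thompson map} on $S$ is a map $S\to\CC$ given by a finite table $u_i\omega\mapsto v_i\omega$, where the $u_i$ form a basis of $S$ and the $v_i$ are words. The group $G_{n,r}$ consists of the bijective Thompson maps $\CC\to\CC$.
\end{definition}

These tables are the bijections between expansions of $\cxx$ by which elements of $G_{n,r}$ are specified in \cite{Hig,BDR}, and they are the input to our algorithms. By refining tables we can compose, restrict and compare Thompson maps, test whether they are bijections onto a given clopen set, and if so invert them. In particular, products of generators can be converted to tables and, by enumeration, back again.

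For words $u$ and $v$ we write $u\psi=v$, and say that $u\psi$ \emph{is a word}, if $(u\omega)\psi=v\omega$ for all $\omega\in A^\NN$. In that case $(u\G)\psi=v\G$ for all $\G$. We can decide whether $u\psi$ is a word, and for $\psi\in G_{n,r}$ it is one for all but finitely many $u$.

For $p\in\CC$ put $\ell_\psi(p)=|u\psi|-|u|$, where $u$ is any prefix of $p$ such that $u\psi$ is a word. This does not depend on $u$, and it satisfies the chain rule
\[
\ell_{\psi\phi}(p)=\ell_\psi(p)+\ell_\phi(p\psi).
\]
If $p\psi=p\phi$ and $\ell_\psi(p)=\ell_\phi(p)$, then $\psi$ and $\phi$ agree near $p$. Indeed, for a long prefix $u$ of $p$, the words $u\psi$ and $u\phi$ are prefixes of the same point and have the same length.

\subsection{Traps}

\begin{definition}
A word $y$ is a \emph{trap} for $\psi\in G_{n,r}$ if $y\psi^k=y\G$ for some $k\neq0$ and some $\G\in A^*$.
\end{definition}

\begin{lemma}[cf.\ {\cite[Lemmas 9.2 and 9.3]{Hig}}]\label{lem:traps}
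Given $\psi\in G_{n,r}$, we can compute a basis $X$ of $\CC$ and, for each $x\in X$, an equation
\begin{equation}\label{eq:land}
x\psi^{i}=y\D,\qquad\text{where $i\in\ZZ$ and $y\in X$ is a trap.}
\end{equation}
\end{lemma}

\begin{proof}
Such data, together with the equations showing that each $y$ is a trap, are finite and can be checked. So it is enough to prove that they exist.

Call a word $u$ \emph{forward} if $u\psi^k$ is a word for all $k\ge0$, and \emph{backward} if this holds for all $k\le0$. Let $U$ be the set of words which are forward or backward. A word outside $U$ lies in a finite maximal chain of words $v,v\psi,\dots,v\psi^j$. Such a chain is determined by its last term, which is one of the finitely many words $w$ for which $w\psi$ is not a word. Hence $U$ contains all but finitely many words. Also $UA^*=U$. The set $X$ of prefix-minimal elements of $U$ is therefore a basis of $\CC$, and each element of $U$ has exactly one prefix in $X$.

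Let $x\in X$. Then $x\psi^k\in U$ for infinitely many $k$, so there are $i<j$ and $y\in X$ with $x\psi^i=y\D$ and $x\psi^j=y\D'$. If $y$ is forward, then $y\psi^{j-i}$ lies in $U$ and is a prefix of $(y\D)\psi^{j-i}=y\D'$, so its prefix in $X$ is $y$. If $y$ is backward, the same argument applies to $y\psi^{i-j}$, which is a prefix of $y\D$. In both cases $y$ is a trap.
\end{proof}

We fix these data, and from now on ``the traps of $\psi$'' are the words $y$ occurring in \eqref{eq:land}. Let $N\ge1$ be any common multiple of their exponents $k$. Each trap $y$ then has a sign $\e_y=\pm1$ and a string $\G_y$ such that
\begin{equation}\label{eq:trap}
y\psi^{\e_ymN}=y\G_y^m\qquad\text{for all }m\ge0.
\end{equation}
We call $y$ \emph{neutral} if $\G_y$ is empty. Otherwise we put $p_y=y\G_y\G_y\cdots\in\CC$, and call $y$ \emph{attracting} if $\e_y=1$ and \emph{repelling} if $\e_y=-1$.

Let $P_\psi$ be the interior of the set of periodic points of $\psi$, and let $R_\psi=\CC\setminus P_\psi$. These $\psi$-invariant sets are the \emph{periodic} and \emph{regular infinite} parts of $\CC$.

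\begin{lemma}\label{lem:dyn}
\begin{enumerate}
\item\label{it:fix} Every periodic point of $\psi$ is fixed by $\psi^N$, and the closure of every $\psi$-orbit contains a periodic point.
\item\label{it:parts} For $x\in X$, the cone $[x]$ lies in $P_\psi$ if the trap in \eqref{eq:land} is neutral, and in $R_\psi$ otherwise. Every periodic point in $R_\psi$ is in the orbit of some $p_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is neutral, then $\psi^N$ is the identity on $[y]$, so $[y]\subseteq P_\psi$. If not, then \eqref{eq:trap} shows that $\psi^N$ fixes $p_y$ and that $q\psi^{\e_ymN}\to p_y$ for every $q\in[y]$. So $p_y$ is the only periodic point in $[y]$, and $[y]\subseteq R_\psi$ because $\CC$ has no isolated points. Both statements now follow from \eqref{eq:land}.
\end{proof}

\subsection{Entry times}

\begin{lemma}\label{lem:time}
Given $\psi\in G_{n,r}$, we can compute an integer $\tau(u)$ for each word $u$ with $[u]\subseteq R_\psi$, in such a way that
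\[
u\psi^k=v\quad\Longrightarrow\quad k=\tau(u)-\tau(v).
\]
\end{lemma}

\begin{proof}
Fix a computable sequence $\omega\in A^\NN$ which is not eventually periodic, for instance $\alpha_1\alpha_2\alpha_1^2\alpha_2\alpha_1^3\alpha_2\cdots$. By Lemma~\ref{lem:dyn}, the point $p=u\omega$ is not a periodic point of $\psi$, since every point in the orbit of a $p_y$ is an eventually periodic sequence. Let $J$ be the set of $j\in\ZZ$ such that $p\psi^j$ lies in the cone of an attracting trap. We claim that $J$ has a least element.

Let $y$ be a non-neutral trap, and suppose that $p\psi^j\in[y]$ for infinitely many $j$ with $\e_yj<0$. Then for some $j_0$ we have $p\psi^{j_0-\e_ymN}\in[y]$ for infinitely many $m\ge0$. By \eqref{eq:trap}, $p\psi^{j_0}\in[y\G_y^m]$ for these $m$, so $p\psi^{j_0}=p_y$, a contradiction. Thus $J$ is bounded below, and the forward orbit of $p$ visits repelling traps only finitely often. But by \eqref{eq:land} every point reaches a trap in a bounded number of steps, forward or backward, so the forward orbit of $p$ visits traps infinitely often. None of these is neutral. So $J\neq\emptyset$, which proves the claim.

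Put $\tau(u)=\min J$. Membership of $J$ is decidable and $J+N\subseteq J$, so $\tau(u)$ can be found by search: it is the only $j\in J$ such that none of $j-N,\dots,j-1$ is in $J$. If $u\psi^k=v$, then $v\omega=p\psi^k$, and so $\tau(v)=\tau(u)-k$.
\end{proof}

\begin{example}
In examples we take $n=2$ and $r=1$, omit $x_1$, and write $0,1$ for $\alpha_1,\alpha_2$. The element $\psi$ of \cite[Example 4.17]{BDR} has the table
\[
\begin{array}{c|ccccccc}
u&0000&0001&0010&0011&01&10&11\\ \hline
u\psi&00&0100&11&10&0101&0111&0110
\end{array}
\]
We may take $X=\{00,01,10,11\}$ and $N=1$, with repelling trap $00$ and attracting trap $01$. Here $(001)\psi^2=011$, although $(001)\psi$ is not a word: this is a pond. It needs no special treatment, because $\tau$ follows a point rather than a word. We find $\tau(001)=2$ and $\tau(011)=0$.
\end{example}

\section{The conjugacy problem}\label{sec:conj}

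Let $\psi,\phi\in G_{n,r}$. Apply Lemma~\ref{lem:traps} to both, and choose one $N$ that serves for both. A \emph{conjugator} from a $\psi$-invariant clopen set $S$ to a $\phi$-invariant clopen set $S'$ is a bijective Thompson map $\rho\colon S\to S'$ with $\psi\rho=\rho\phi$ on $S$. A conjugator $\CC\to\CC$ restricts to conjugators $P_\psi\to P_\phi$ and $R_\psi\to R_\phi$. Conversely, the union of two such conjugators is an element $\rho\in G_{n,r}$ with $\rho^{-1}\psi\rho=\phi$. So we may treat the two parts separately.

\subsection{Conjugacy of periodic parts}

\begin{proposition}[cf.\ {\cite[Proposition 5.11]{BDR}}]\label{prop:periodic}
We can decide whether there is a conjugator $P_\psi\to P_\phi$, and find one if so.
\end{proposition}

\begin{proof}
Call a basis of $P_\psi$ \emph{invariant} if $u\mapsto u\psi$ permutes it. Consider the words $u$ with $[u]\subseteq P_\psi$ such that $u\psi^k$ is a word for every $k$. As $\psi^N=1$ on $P_\psi$, they include all long words whose cones lie in $P_\psi$. They are permuted by $\psi$, and both $\psi$ and $\psi^{-1}$ preserve the prefix order on them. So the minimal ones form an invariant basis. We can therefore find invariant bases $Y_\psi$ of $P_\psi$ and $Y_\phi$ of $P_\phi$ by search.

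Let $m_d(Y)$ be the number of cycles of length $d$ in an invariant basis $Y$. To \emph{expand} a cycle is to replace each of its words $u$ by $u\alpha_1,\dots,u\alpha_n$. This turns one cycle of length $d$ into $n$ such cycles. Every invariant refinement $Y'$ of $Y$ arises by repeatedly expanding cycles. For if some $u\in Y$ is not in $Y'$, then no word in the cycle of $u$ is in $Y'$; so $Y'$ still refines the result of expanding that cycle, and we may use induction on $|Y'|-|Y|$.

Write $m\approx m'$ if $m=m'=0$, or if $m,m'>0$ and $m\equiv m'\pmod{n-1}$. We claim that a conjugator exists if and only if $m_d(Y_\psi)\approx m_d(Y_\phi)$ for all $d$. If this condition holds, expand cycles until the two bases have equally many cycles of each length. Matching the cycles gives the table of a conjugator. Conversely, let $\rho$ be a conjugator and let $Y'=\{u\G\mid u\in Y_\psi,\ |\G|=j\}$. For large $j$, the set $Y'\rho$ consists of words and is a $\phi$-invariant refinement of $Y_\phi$. Hence
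\[
m_d(Y_\psi)\approx m_d(Y')=m_d(Y'\rho)\approx m_d(Y_\phi).\qedhere
\]
\end{proof}

\subsection{Conjugacy of regular infinite parts}

Let $X$ be the basis chosen for $\psi$, and let $X_R=\{x\in X\mid[x]\subseteq R_\psi\}$, a basis of $R_\psi$. Let $Z$ be the finite set of words $z\Lambda\D$, where $z$ is a non-neutral trap of $\phi$, $\Lambda$ is a prefix of $\G_z$, and $\D$ occurs in one of the equations \eqref{eq:land} for $\psi$. The cones of these words lie in $R_\phi$.

\begin{lemma}\label{lem:shape}
If $\rho\colon R_\psi\to R_\phi$ is a conjugator, then for each $x\in X_R$ there are $w_x\in Z$ and $k_x\in\ZZ$ such that
\begin{equation}\label{eq:shape}
(x\omega)\rho=(w_x\omega)\phi^{k_x}\qquad\text{for all }\omega\in A^\NN.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\psi^i=y\D$ as in \eqref{eq:land}. The point $p_y\rho\in R_\phi$ is periodic for $\phi$. So, by Lemma~\ref{lem:dyn}, $p_y\rho\phi^j=p_z$ for some $j\in\ZZ$ and some non-neutral trap $z$ of $\phi$. For large $m$, the image $(y\G_y^m)\rho\phi^j$ is a word, and it is a long prefix of $p_z$. It therefore equals $z\G_z^s\Lambda$, for some $s\ge0$ and some prefix $\Lambda$ of $\G_z$. Applying \eqref{eq:trap} to both $y$ and $z$ gives
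\[
x\,\psi^{i+\e_ymN}\rho\,\phi^{j-\e_zsN}=z\Lambda\D.
\]
Since $\psi\rho=\rho\phi$, this has the form \eqref{eq:shape}.
\end{proof}

\begin{proposition}\label{prop:regular}
We can decide whether there is a conjugator $R_\psi\to R_\phi$, and find one if so.
\end{proposition}

\begin{proof}
Write a table for $\psi$ on $R_\psi$, fine enough that its entries have the form
\begin{equation}\label{eq:edge}
(x\G)\psi=x'\G',\qquad x,x'\in X_R.
\end{equation}
Form a graph with vertex set $X_R$ and an edge joining $x$ to $x'$ for each entry. Let $\tau$ be given by Lemma~\ref{lem:time} for $\phi$. Compute $K\ge1$ such that $|\tau(w\G)-\tau(w'\G')|<K$ for all entries \eqref{eq:edge} and all $w,w'\in Z$.

Suppose that $\rho$ is a conjugator, written as in \eqref{eq:shape}. For each entry \eqref{eq:edge}, the identity $\rho\phi=\psi\rho$ on $[x\G]$ says that
\[
(w_x\G)\phi^{k_x-k_{x'}+1}=w_{x'}\G'.
\]
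So $|k_x-k_{x'}|\le K$, by Lemma~\ref{lem:time}.

Each connected component of the graph gives a clopen set $S$, the union of the cones of its vertices. These sets partition $R_\psi$ and satisfy $S\psi\subseteq S$, so $S\psi=S$. Choose a vertex $x_S$ in each component, and let $\theta$ act on $S$ as $\psi^{-k_{x_S}}$. Then $\theta$ is a bijective Thompson map of $R_\psi$ which commutes with $\psi$, so $\theta\rho$ is also a conjugator. It has the form \eqref{eq:shape} with $k_x-k_{x_S}$ in place of $k_x$, for $[x]\subseteq S$.

Thus if there is a conjugator, there is one of the form \eqref{eq:shape} with $w_x\in Z$ and $|k_x|\le K|X|$ for all $x\in X_R$. There are finitely many such Thompson maps, and we test each of them.
\end{proof}

Propositions~\ref{prop:periodic} and \ref{prop:regular} together give the following.

\begin{theorem}[\cite{Hig,BDR}]\label{thm:conj}
There is an algorithm which decides whether $\psi,\phi\in G_{n,r}$ are conjugate and, if they are, finds $\rho\in G_{n,r}$ with $\rho^{-1}\psi\rho=\phi$.\qed
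\end{theorem}

\section{The power conjugacy problem}\label{sec:power}

As before, $\psi,\phi\in G_{n,r}$, and $N$ serves for both.

\subsection{Rates and roots}

\begin{definition}
The \emph{rate} $\mu(\psi)$ is the supremum of $|\ell_{\psi^m}(p)|/m$ over all $m\ge1$ and all fixed points $p$ of $\psi^m$.
\end{definition}

\begin{lemma}\label{lem:rate}
The rate $\mu(\psi)$ is a computable rational number, and if it is zero then $\psi^N=1$. If $\psi^a\sim\phi^b$, then $|a|\,\mu(\psi)=|b|\,\mu(\phi)$.
\end{lemma}

\begin{proof}
Let $p\psi^m=p$. The chain rule gives
\[
\ell_{\psi^{km}}(p)=k\,\ell_{\psi^m}(p)\quad(k\in\ZZ),\qquad
\ell_{\rho^{-1}\psi^m\rho}(p\rho)=\ell_{\psi^m}(p)\quad(\rho\in G_{n,r}).
\]
So $|\ell_{\psi^m}(p)|/m$ depends only on the $\psi$-orbit of $p$, the rate is a conjugacy invariant, and $\mu(\psi^a)=|a|\,\mu(\psi)$. This proves the last statement. Every periodic orbit meets a neutral trap or contains some $p_y$, so $\mu(\psi)=\max_y|\G_y|/N$, the maximum being over the traps of $\psi$. If this is zero, then $P_\psi=\CC$ and $\psi^N=1$, by Lemma~\ref{lem:dyn}.
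\end{proof}

Call an element of $G_{n,r}$ \emph{pure} if it fixes all its periodic points. Powers and conjugates of pure elements are pure. By Lemma~\ref{lem:dyn}, $\psi^N$ and $\phi^N$ are pure.

\begin{lemma}\label{lem:roots}
If $\sigma$ and $\theta$ are pure and $\sigma^t=\theta^t$ for some $t\neq0$, then $\sigma=\theta$.
\end{lemma}

\begin{proof}
Let $\eta=\sigma^t=\theta^t$ and $S=\{q\in\CC\mid q\sigma=q\theta\}$. As $\eta$ commutes with $\sigma$ and $\theta$, the set $S$ is a union of $\eta$-orbits. A periodic point $p$ of $\eta$ is fixed by both $\sigma$ and $\theta$, and $t\,\ell_\sigma(p)=\ell_\eta(p)=t\,\ell_\theta(p)$. So $S$ contains a neighbourhood of $p$. By Lemma~\ref{lem:dyn}.\ref{it:fix}, applied to $\eta$, every $\eta$-orbit meets one of these neighbourhoods. Hence $S=\CC$.
\end{proof}

\begin{proposition}\label{prop:gcd}
Let $c,d,t\in\ZZ$ with $t\neq0$, and let $e=\gcd(t,N)$. If $\rho^{-1}\psi^{tc}\rho=\phi^{td}$, then $\rho^{-1}\psi^{ec}\rho=\phi^{ed}$.
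\end{proposition}

\begin{proof}
Put $\sigma=\rho^{-1}\psi^c\rho$ and $\theta=\phi^d$, so that $\sigma^t=\theta^t$. The pure elements $\sigma^N$ and $\theta^N$ have the same $t$-th power, so they are equal by Lemma~\ref{lem:roots}. The subgroup $\{j\in\ZZ\mid\sigma^j=\theta^j\}$ thus contains $t$ and $N$, and hence contains $e$.
\end{proof}

\subsection{The power conjugacy algorithm}

In the algorithm below, to \emph{test} a pair $(a,b)$ is to apply Theorem~\ref{thm:conj} to $\psi^a$ and $\phi^b$. The output is a finite list of pairs $(L,\rho)$, where $L$ is a subgroup of $\ZZ^2$, given by generators, and $\rho\in G_{n,r}$.

\begin{algorithm}\label{alg:power}
Let $\psi,\phi\in G_{n,r}$.
\begin{enumerate}[\bfseries Step 1:]
\item Compute $N$, $\mu(\psi)$ and $\mu(\phi)$, and output $(\{(0,0)\},1)$.
\item\label{st:finite} If both rates are zero, test every $(a,b)$ with $0\le a,b<N$. Whenever a conjugator $\rho$ is found, output $(\ZZ(a,b)+N\ZZ^2,\rho)$.
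\item\label{st:infinite} Otherwise let $c,d\ge0$ be the coprime integers with $c\,\mu(\psi)=d\,\mu(\phi)$. Test $(a,b)=(ec,\pm ed)$ for both signs and every positive divisor $e$ of $N$. Whenever a conjugator $\rho$ is found, output $(\ZZ(a,b),\rho)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
The power conjugacy problem in $G_{n,r}$ is solvable. Moreover, given $\psi,\phi\in G_{n,r}$, we can compute subgroups $L_1,\dots,L_s$ of $\ZZ^2$ and elements $\rho_1,\dots,\rho_s$ of $G_{n,r}$ such that
\[
\{(a,b)\in\ZZ^2\mid\psi^a\sim\phi^b\}=L_1\cup\dots\cup L_s,
\]
and $\rho_i^{-1}\psi^a\rho_i=\phi^b$ for all $(a,b)\in L_i$. Unless $\psi$ and $\phi$ both have finite order, each $L_i$ is cyclic.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:power}. For fixed $\rho$, the pairs $(a,b)$ with $\rho^{-1}\psi^a\rho=\phi^b$ form a subgroup of $\ZZ^2$, and in Step~\ref{st:finite} we have $\psi^N=\phi^N=1$. So each output $\rho_i$ is a conjugator for every pair in $L_i$.

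Conversely, let $\psi^a\sim\phi^b$ with $(a,b)\neq(0,0)$. If both rates are zero, then the reduction of $(a,b)$ modulo $N$ passes its test in Step~\ref{st:finite}. Otherwise Lemma~\ref{lem:rate} gives $(a,b)=t(c,\pm d)$ for some $t\neq0$. By Proposition~\ref{prop:gcd}, the pair $(ec,\pm ed)$ with $e=\gcd(t,N)$ passes its test in Step~\ref{st:infinite}, and $(a,b)$ is a multiple of this pair. In both cases $(a,b)$ lies in some $L_i$.

Finally, we can see from the generators of the $L_i$ whether one of them contains a pair with both entries non-zero.
\end{proof}

In \cite[Theorem 6.14]{BDR} the solutions are recorded as quadruples, using the least common multiple $l$ of the orders of the periodic parts of $\psi$ and $\phi$. That description follows at once, and any $l\ge1$ will do.

\begin{corollary}\label{cor:format}
Suppose that $\psi$ and $\phi$ do not both have finite order, and let $l\ge1$. We can compute a finite set $\mathcal{PC}\subseteq\ZZ^3\times G_{n,r}$ such that $\psi^a\sim\phi^b$ if and only if $(ag/h,bg/h,g,\rho)\in\mathcal{PC}$ for some $\rho$ and some integers $g$ and $h\neq0$ with $h\mid a$, $h\mid b$ and $h\equiv g\pmod l$. In that case $\rho^{-1}\psi^a\rho=\phi^b$.
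\end{corollary}

\begin{proof}
Write $L_i=\ZZ(a_i,b_i)$ and put $\mathcal{PC}=\{(ga_i,gb_i,g,\rho_i)\mid1\le i\le s,\ 1\le g\le l\}$. Every solution is $h(a_i,b_i)$ for some $i$ and some $h\neq0$ (for $(0,0)$, use the trivial subgroup), and we take $g\equiv h\pmod l$. Conversely, if $(ag/h,bg/h,g,\rho)=(ga_i,gb_i,g,\rho_i)$, then $(a,b)=h(a_i,b_i)\in L_i$.
\end{proof}

\begin{remark}
When both elements have finite order, the algorithm of \cite{BDR} returns residue classes of solutions instead of quadruples, as our Step~\ref{st:finite} does. This exception is necessary. If $\psi=\phi$ has order $2$ and $l=2$, then the solutions $(1,b)$ with $b$ odd would need infinitely many quadruples.
\end{remark}

\begin{example}
The elements of \cite[Example 6.8]{BDR} have the tables
\[
\begin{array}{c|ccc}
u&00&01&1\\ \hline
u\psi&0&10&11
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
u&0&1000&1001&101&11\\ \hline
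u\phi&0111&1&00&010&0110
\end{array}
\]
For both, the words $0$ and $1$ are traps and $N=1$. The rates are $\mu(\psi)=1$ and $\mu(\phi)=3$, so only $(3,1)$ and $(3,-1)$ are tested. The map $0\omega\leftrightarrow1\omega$ conjugates $\psi^3$ to $\phi$. The unique attracting fixed points of $\psi^3$ and $\phi^{-1}$ are $111\cdots$ and $1000\cdots$, and no Thompson map takes one to the other. So the set of solutions is $\ZZ(3,1)$.
\end{example}

\end{document}
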